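\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{Linear susceptibilities with time-independent noise in \\
Monte-Carlo simulations: Application to aging glass-formers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce a method to measure two-time linear susceptibilities whose
error does not grow with time. No field is applied. Instead, the kinetic
prefactors of the Monte-Carlo moves are randomly modulated, which leaves the
Gibbs measure intact. We prove that $n$ pairs of runs yield $\chi(t,t')$ for
all $t$ and a whole grid of $t'$, with a mean-square error of order $S/n$ up
to logarithms, where $S$ measures the initial excess of free energy. The
bound holds for any energy landscape and contains neither $t$, $t'$, nor a
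relaxation time. We also prove that the factor $S$ cannot be removed, and
that no general method based on recording unperturbed trajectories can beat
the $t/n$ scaling of existing field-free algorithms.
\end{abstract}

\maketitle

Away from equilibrium, the response of a system cannot be deduced from its
correlations through the fluctuation-dissipation theorem (FDT), and the
mismatch between the two defines the effective temperature of a
glass~\cite{teff}. Its determination requires the susceptibility
$\chi(t,t')$ at a fixed late time $t$ for many waiting times $t'$.
Berthier~\cite{berthier} made this possible for molecular liquids by
extending to them the field-free algorithms devised for
spins~\cite{crt,lcz}. He identified statistics as the main limitation of the
method, since its noise increases with $t-t'$. Here we construct an estimator
with a proven, time-independent error which still gives all pairs of times
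from one set of runs. We show that it is optimal up to logarithms, and we
specialize it to supercooled liquids after a quench.

Consider a system with configurations $x$, potential energy $\cV(x)$, and
normalized Gibbs measure $\pi \propto e^{-\cV/T}$. Symmetric trial moves are
attempted at the ticks of a Poisson clock of rate $\nu$ and accepted with the
Metropolis rule. The resulting rates $w(x,dy)$ obey detailed balance:
$\pi(dx)w(x,dy)$ is symmetric. We take two real observables normalized so that
$|A|,|B|\le 1$. We write $C(t,t')=\langle A(t)B(t')\rangle$, and
$\chi(t,t')=\partial_h\langle A(t)\rangle_h|_{h=0}$ when $-hB$ is added to
the energy from time $t'$ on. Trial moves that change $B$ while exactly
conserving $\cV$ are assumed to have probability zero, since the Metropolis
rule is not differentiable for them. Ergodicity is not assumed.

The initial distribution is $f_0\pi$. It will enter only through its
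R\'enyi divergence from equilibrium,
\be
S = p_0 \ln \| f_0 \|_{p_0/(p_0-1)} ,
\label{S}
\ee
where norms are taken with respect to $\pi$, and $p_0\ge4$ is any number for
which $S$ is finite. For $p_0\to\infty$, $S$ tends to the initial excess of
free energy divided by $T$. Since $\|f_0\|_1=1$, H\"older's inequality gives
$\|f_0\|_{p/(p-1)}\le e^{S/p}$ for $p\ge p_0$, and hence
\be
\Big| \int f_0\, u \, d\pi \Big| \le e^{S/p}\, \|u\|_p , \qquad p\ge p_0 .
\label{holder}
\ee

Existing measurements follow one of two routes. One may apply a finite field,
but one must then check that the response is still linear at each new time
scale, and start a new simulation for each $t'$. One may instead use
$\chi(t,t')=\langle A(t)R\rangle$ in unperturbed runs, where $R$ is the
derivative with respect to $h$ of the logarithm of the path
probability~\cite{berthier,crt,warren}. The variance is then proportional to
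$t-t'$~\cite{clsz,kabashima}. (A trial with acceptance probability $a$ adds
$(\partial_h\ln a)^2a/(1-a)$ to $\langle R^2\rangle$. For continuous
variables the average of this term generically diverges at $a\to1$. Doubling
$\nu$ and halving $a$ cures this and gives $T^2\langle R^2\rangle\le8\nu t$.)
Bounded variances have been obtained for steady states by
centering~\cite{centered}, and couplings or modified forcings also reduce the
error~\cite{coupling,synthetic,review}. The corresponding guarantees rely on
ergodicity or contraction rates, which are of no help when the relaxation
time exceeds the duration of the run.

Our idea is to trade the field for a perturbation which does no work on the
system, and whose nonlinear effects can therefore be bounded at all times. For
a bounded symmetric function $\mu(x,y)$, define
\be
\cL_\mu u(x) = \int w(x,dy)\, \mu(x,y)\, [u(y)-u(x)] .
\ee
The unperturbed generator is $\cL=\cL_1$, and every $\cL_\mu$ conserves
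$\pi$. To first order, the field multiplies $w(x,dy)$ by
$1+h[G(x,y)-B(x)]/T$, where $G(x,y)$ is the value of $B$ in whichever of $x$
and $y$ has the higher energy. We shall only use that $G$ is symmetric and
$|G|\le1$. This also holds for the heat-bath rule, where $G$ is a weighted
mean of $B(x)$ and $B(y)$. The generator thus changes by
$h(\cL_G-B\cL)/T$, a decomposition due in general form to Dembo and
Deuschel~\cite{dd}. Let
\be
Q(t,s)=\int f_0\, e^{s\cL}\,\cL_G\, e^{(t-s)\cL}A \; d\pi .
\ee
Replacing $\cL_G$ by $B\cL$ in this expression gives $\partial_tC(t,s)$.
First-order perturbation theory therefore yields
$T\chi=\int_{t'}^t[Q(t,s)-\partial_tC(t,s)]ds$, that is,
\be
T\chi(t,t') = C(t,t) - \partial_t \! \int_{t'}^t \! C(t,s)\, ds
+ \int_{t'}^t \! Q(t,s)\, ds .
\label{split}
\ee
At equilibrium $Q=0$ and Eq.~(\ref{split}) is the FDT. In general, the second
term is accessible in unperturbed runs. The third is the response to a
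{\it modulated} dynamics, with rates
\be
w(x,dy)\,[1+z\,\xi(s)\,G(x,y)] ,
\label{mod}
\ee
where $|z|\le1/2$ and $\xi(s)\in[-1,1]$ is piecewise constant in time. Indeed
$\partial_z\langle A(t)\rangle|_{z=0}=\int_0^t\xi(s)Q(t,s)ds$. To simulate
(\ref{mod}) one attempts moves at rate $3\nu/2$ and multiplies the Metropolis
probability by $2(1+z\xi G)/3$.

Both derivatives will be evaluated at finite amplitude. To control the error
we let the prefactors become complex, and use the following fact: for
$p\ge2$, $s\ge0$ and bounded $u$,
\be
|\arg\mu|\le \frac{2}{\sqrt p} \quad \Longrightarrow \quad
\| e^{s\cL_\mu}u\|_p\le\|u\|_p .
\label{contract}
\ee
For constant $\mu$ this is a result of Liskevich and Perelmuter~\cite{lp},
and its analog for diffusions with complex coefficients is also
known~\cite{cd}. The same argument applies here. Let $u$ evolve under
$\cL_\mu$, and put $u^\sharp=|u|^{p-2}\bar u$. By detailed balance and the
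symmetry of $\mu$,
\be
\frac{d}{ds}\|u\|_p^p = -\frac p2\, {\rm Re} \iint \pi(dx)\,w(x,dy)\,
\mu\; \delta u\; \delta u^\sharp ,
\label{diss}
\ee
where $\delta$ denotes the difference between $y$ and $x$. Integrating along
the segment $v=u(x)+\tau\,\delta u$ gives
\be
\delta u\,\delta u^\sharp=\int_0^1\! d\tau\, |v|^{p-2}
\Big[\frac p2|\delta u|^2+\Big(\frac p2-1\Big)\frac{\bar v}{v}
(\delta u)^2\Big].
\nonumber
\ee
The bracket lies in the convex sector $|\arg|\le\arcsin(1-2/p)$, and so does
the integral. Since $\cos(2/\sqrt p)\ge1-2/p$, this angle is at most
$\pi/2-2/\sqrt p$. The integrand of (\ref{diss}) thus has a nonnegative real
part, which proves (\ref{contract}).

We now set $z=\frac12\sin\theta$, $\lambda=1+z$ and $\Delta=t-t'$, and
introduce two functions of $\theta$. The first, $\Phi_\xi(\theta)$, is the
average of $A(t)$ in the dynamics (\ref{mod}). The second is
\begin{align}
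\Psi(\theta)&=\frac1\Delta\int_{t'}^{t'+\lambda\Delta}
C(t'+\lambda\Delta,s)\,ds \label{psi}\\
&=\lambda\int_0^1\! d\alpha\int\! f_0\,e^{t'\cL}
e^{\alpha\lambda\Delta\cL}B\,e^{(1-\alpha)\lambda\Delta\cL}A\;d\pi .
\nonumber
\end{align}
Their derivatives are the quantities needed in (\ref{split}):
\be
2\Phi_\xi'(0)=\!\int_0^t\!\xi(s)\, Q(t,s)\,ds, \quad
2\Psi'(0)=\partial_t\!\int_{t'}^t\! C(t,s)\,ds .
\label{derivs}
\ee
The generators are bounded, so both functions are entire and
$2\pi$-periodic. Take $p\ge p_0$ and $\eta=2/\sqrt p\le1$. For
$|{\rm Im}\,\theta|\le\eta$, $\varphi={\rm Re}\,\theta$ and any
$\gamma\in[-1,1]$, the number $1+\gamma z$ has a positive real part, a modulus
below 2, and
\begin{align}
\tan|\arg(1+\gamma z)|&\le
\frac{\sinh\eta\,|\cos\varphi|}{2-\cosh\eta\,|\sin\varphi|}\nonumber\\
&\le\frac{\sinh\eta}{\sqrt{4-\cosh^2\eta}}\le\eta .\nonumber
\end{align}
By (\ref{contract}), every exponential entering $\Phi_\xi$ or $\Psi$ is then a
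contraction for $\|\cdot\|_p$, and so is the multiplication by $B$. With
(\ref{holder}) we obtain
\be
|\Phi_\xi(\theta)|\le e^{S/p}, \quad |\Psi(\theta)|\le2e^{S/p}, \quad
|{\rm Im}\,\theta|\le\frac2{\sqrt p} .
\label{strip}
\ee
The times $t$ and $t'$ have disappeared, and so has the number of switches of
$\xi$. Equation~(\ref{strip}) says that both functions have an effective
bandwidth of order $\sqrt S$, however long the system has aged.

Band-limited functions can be differentiated without taking a limit. For an
integer $m\ge1$ and $j=1,\dots,2m$, let
\be
\theta_j=\frac{(2j-1)\pi}{2m}, \qquad P_j=\frac1{4m^2\sin^2(\theta_j/2)} ,
\nonumber
\ee
and $D_mF=m\sum_j(-1)^{j+1}P_jF(\theta_j)$. The interpolation formula of
M.~Riesz~\cite{riesz} states that $D_mF=F'(0)$ for all trigonometric
polynomials of degree at most $m$. Choosing $F=\sin m\theta$ shows that the
$P_j$ sum to one. Rules of this type are used to estimate gradients of quantum
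circuits~\cite{shift}. If $F$ is entire, $2\pi$-periodic, and bounded by
$F_0$ for $|{\rm Im}\,\theta|\le\eta$, its $l$th Fourier coefficient is at most
$F_0e^{-|l|\eta}$. Only the modes $|l|>m$ contribute to the error, each with
a factor at most $m+|l|$. For $m\eta\ge1$ this gives
\begin{align}
|D_mF-F'(0)|&\le2F_0\,e^{-m\eta}\Big(\frac{2m}\eta+\frac1{\eta^2}\Big)
\nonumber\\
&\le 6F_0\,\frac m\eta\,e^{-m\eta} .
\label{tail}
\end{align}

It remains to choose $\xi$ so that one run serves all waiting times. Take any
grid $t'_1>\dots>t'_J\ge0$, and let $K=\lceil\log_2(J+1)\rceil$. Define the
intervals $I_1=[t'_1,\infty)$ and $I_i=[t'_i,t'_{i-1})$. Draw $\kappa$
uniformly from $\{0,\dots,K-1\}$ and group the intervals into consecutive
blocks of $2^\kappa$, numbered from 1. Give $\xi$ an independent random sign
on each block, and set $\xi=0$ before $t'_J$. If $\lfloor i/2^\kappa\rfloor$
is odd, let $W_i$ be $K$ times the sign of the block bearing that number.
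Otherwise let $W_i=0$. As $\kappa$ varies, the selected blocks partition
$I_1\cup\dots\cup I_i$ according to the binary digits of $i$, as in standard
prefix-sum algorithms. Averaging over $\kappa$ and the signs therefore gives
\be
\overline{W_i\,\xi(s)}={\bf 1}(s\ge t'_i), \qquad |W_i|\le K .
\label{dyadic}
\ee

The measurement proceeds as follows. Draw an initial configuration, a profile
$\xi$, and an index $j$ with probability $P_j$. Perform one unperturbed run,
recording $A$ and $B$. Perform one modulated run with amplitude
$z_j=\frac12\sin\theta_j$, recording the value $\tilde A$ of the observable.
For each $t'=t'_i$ and each $t>t'$, put $t_j=t+z_j(t-t')$ and form
\begin{align}
Y={}&A(t)B(t)+2m(-1)^{j+1}\nonumber\\
&\times\Big[W_i\,\tilde A(t)-\frac{A(t_j)}{t-t'}\int_{t'}^{t_j}B(s)\,ds\Big].
\label{Y}
\end{align}
The estimate $T\hat\chi(t,t')$ is the mean of $Y$ over $n$ independent
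repetitions. To reach time $t$, a pair of runs costs at most three ordinary
runs of duration $t$.

The error is now easily bounded. The expectation of $Y$ is
$C(t,t)+2\overline{W_iD_m\Phi_\xi}-2D_m\Psi$. By (\ref{split}),
(\ref{derivs}) and (\ref{dyadic}), the same expression equals $T\chi$ when
$D_m$ is replaced by the exact derivative. Equations~(\ref{strip}) and
(\ref{tail}) thus give, for $p\ge p_0$ and $2m\ge\sqrt p$,
\be
|\langle Y\rangle-T\chi|\le2m(K+2)\times3\sqrt p\;e^{S/p-2m/\sqrt p} .
\label{bias}
\ee
Moreover $|Y|\le1+2m(K+3/2)\le2m(K+2)$. We choose
\be
\Lambda=\tfrac12\ln[9n(S+p_0)], \quad
m=\Big\lceil\sqrt{\Lambda(S+p_0\Lambda)}\,\Big\rceil ,
\label{m}
\ee
and $p=p_0+S/\Lambda$. Then $\Lambda>1$, $p\le S+p_0$, $S/p\le\Lambda$ and
$m\ge\Lambda\sqrt p$, so the second factor in (\ref{bias}) is at most
$n^{-1/2}$. Adding the squared bias to the variance, we arrive at our main
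result:
\be
T^2\big\langle[\hat\chi(t,t')-\chi(t,t')]^2\big\rangle
\le\frac{8\,(K+2)^2\,m^2}{n} ,
\label{main}
\ee
{\it for every $t'$ in the grid and every $t>t'$}. Any upper bound on $S$ may
be used in (\ref{m}). Up to logarithms of $n$, $S$ and $J$, the right-hand
side is $(S+p_0)/n$. It does not depend on $t$, $t'$, $\nu$, or the relaxation
time. The elapsed time, which sets the noise of field-free algorithms, has
been replaced by the free energy available for dissipation.

Could the same be achieved without modulated runs? Call an estimator
{\it passive} if it is a fixed rule applied to the records of unperturbed runs
of prescribed lengths and total duration $nt$. A record lists the times and
outcomes of all trial moves, and the values of $\cV$, $A$ and $B$ in the
current and trial configurations. The estimator of Ref.~\cite{berthier} is
passive. We show that for every passive estimator, and every $t$ above a
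numerical constant, there is a Metropolis system with $S=\ln2$ and $\nu\le3$
for which
\be
T^2\big\langle[\hat\chi(t,0)-\chi(t,0)]^2\big\rangle\ge c\,\min(1,t/n) .
\label{passive}
\ee
From now on $c$ denotes positive numerical constants. We use Le Cam's
two-point bound~\cite{tsybakov}: if the data produced by two systems have a
relative entropy at most $1/2$, any estimator has a mean-square error at least
$(\chi_1-\chi_2)^2/8$ on one of them.

The system has a fast variable $b\in\{0,1\}$, a gate $g\in\{0,1\}$ and a spin
$\sigma=\pm1$, with $\cV=bT\ln2$, $B=b$ and $A=g\sigma$. Flips of $b$ are
attempted at unit rate. At equilibrium $b$ has mean $1/3$ and covariance
$\frac29e^{-3s/2}$, and the FDT gives
$T\partial_h\langle b(s)\rangle=\frac29(1-e^{-3s/2})$. The gate flips at rate
$r=1/t$. Finally, ``hidden'' moves occur at unit rate. They do nothing when
$g=1$. When $g=0$ they reverse $\sigma$ with a probability $k_b$ given by
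\be
1-2k_b=\exp\{-2r[1-\epsilon(b-\tfrac13)]\}, \qquad 0\le\epsilon\le1 .
\nonumber
\ee
Initially $b$ and $g$ are at equilibrium and $\sigma=1$, so that $S=\ln2$.
For a given time window, let $M$ be the number of hidden moves made while
$g=0$, and let $v$ be the sum of $b-1/3$ over these moves.

With the window $[0,t]$ we have
$\langle A(t)\rangle_h=\langle g(t)e^{-2r(M-\epsilon v)}\rangle_h$, so
$\chi=0$ for $\epsilon=0$. A small field $h>0$ only increases the rate of the
move $b=0\to1$. The runs with and without field can thus be coupled so that
$b_h(s)\ge b_0(s)$ at all times. Using $v\ge-M/3$ and the convexity of the
exponential, we get
\be
T\chi\ge\frac{4r\epsilon}9\Big\langle g(t)\,e^{-8rM/3}
\sum_{i=1}^M(1-e^{-3s_i/2})\Big\rangle ,
\nonumber
\ee
where the $s_i$ are the times of these moves. With probability $1/(4e)$ the
gate starts at 0 and flips only once, during $[t/2,t]$. Independently, with a
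probability tending to one at large $t$, there are at least $t/4$ hidden moves
in $[1,t/2]$ and at most $2t$ in $[0,t]$. Hence $T\chi\ge c\epsilon$.

The only part of a record whose law depends on $\epsilon$ is whether $\sigma$
has been reversed when the gate reopens. Take as window a completed period
with $g=0$, of length $\ell$. Given the rest of the record, reversals in
different periods are independent, with probability
$q_\epsilon=[1-e^{-2r(M-\epsilon v)}]/2$. We have
$|q_\epsilon-q_0|\le r\epsilon|v|$ and $q_0(1-q_0)\ge rM/(1+4rM)$. A period
with $M\ge1$ therefore contributes to the relative entropy at most
\be
\frac{(q_\epsilon-q_0)^2}{q_0(1-q_0)}\le r\epsilon^2\,\frac{v^2}M\,(1+4rM) .
\nonumber
\ee
Given $\ell$ and $M$, the moves are uniformly distributed in the period, so
that $\langle v^2\rangle\le\frac29M[1+4(M-1)/(3\ell)]$. Averaging over $M$,
which is Poisson with mean $\ell$, bounds the contribution by
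$\frac{14}{27}r\epsilon^2(1+4r\ell)$. On average the runs contain $n/2$
completed periods, of total length at most $nt/2$. The total relative entropy
is thus below $2n\epsilon^2/t$, and the choice $\epsilon^2=\min[1,t/(4n)]$
proves (\ref{passive}).

Recording the configurations themselves would not help. Replace each state by
many copies with randomly permuted names, and let every trial move, including
idle ones, point to a uniformly chosen copy. In the limit of many copies none
is proposed twice, and the names carry no information. The noise growth found
in Refs.~\cite{berthier,crt,clsz} is therefore unavoidable for general
passive methods. At fixed accuracy they need a total simulation time of order
$t^2$ in the worst case, against $t$ for Eq.~(\ref{Y}).

The factor $S$ in (\ref{main}) is unavoidable too, for {\it any} method that
knows the initial ensemble only through $n$ samples. Keep the variable $b$,
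and add $N$ spins of zero energy, with $N$ a multiple of 4. They start up, and
each flips at rate $(3\ln2)/(2t)$ while $b=1$. Add also a frozen sign with
initial mean $\epsilon$, so that $S\le(N+1)\ln2$. Let $B=b$. Let $A$ be the
frozen sign if at least $3N/4$ spins are up, and zero otherwise. Given
$\phi=t^{-1}\int_0^tb\,ds$, the spins are independently up with probability
$(1+2^{-3\phi})/2$, which is $3/4$ at $\phi=1/3$. Thus
$\langle A(t)\rangle_h=\epsilon\langle\psi(\phi)\rangle_h$, where $\psi$ is a
binomial tail which is smooth and independent of $t$. Its derivative at
$\phi=1/3$ is a nonzero constant times $N$ times a central binomial
probability, so $|\psi'(1/3)|\ge c\sqrt N$ by Stirling's formula. We write
$\chi=\epsilon\langle\psi(\phi)R\rangle$ and expand $\psi$ around $1/3$. For
the two-state process $b$ one has $\langle R\rangle=0$,
$\langle R^2\rangle=O(t)$ and $\langle(\phi-1/3)^4\rangle=O(t^{-2})$. The
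Cauchy-Schwarz inequality then gives, at fixed $N$,
\be
T\chi(t,0)=\epsilon\,\big[\tfrac29\psi'(1/3)+O(t^{-1/2})\big] .
\nonumber
\ee
The initial samples for $\epsilon=(2n)^{-1/2}$ and $\epsilon=0$ have a
relative entropy at most $n\epsilon^2=1/2$. At large $t$ the mean-square error
on $T\chi$ is therefore at least $cN/n\ge cS/n$ in one of the two cases, even
if the dynamics is solved exactly.

We now apply Eq.~(\ref{main}) to a liquid of $N$ particles quenched from
equilibrium at $T_i$ to $T<T_i$. The energy only needs to be bounded below,
as it is for the Lennard-Jones mixture and the (short-distance regularized)
silica model of Ref.~\cite{berthier}. For self-responses we take
$A=B=\cos({\vec k}\cdot{\vec r}_a)$, with the particle $a$ drawn at random
for each pair of runs. This changes neither the bound on $|Y|$ nor the bound
on the bias. With $\beta=1/T$, $\beta_i=1/T_i$ and $Z$ the partition function,
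Eq.~(\ref{S}) reads
\be
S=\ln\frac{Z(\beta)}{Z(\beta_i)}+(p_0-1)\ln\frac{Z(\tilde\beta)}{Z(\beta_i)} ,
\nonumber
\ee
where $\tilde\beta=\beta_i-(\beta-\beta_i)/(p_0-1)$. The choice
$p_0=\max(4,2T_i/T)$ ensures $\tilde\beta\ge\beta_i/2$. The equilibrium energy
$U=-\partial_\beta\ln Z$ increases with temperature, so the two terms are at
most $-(\beta-\beta_i)U(T)$ and $(\beta-\beta_i)U(2T_i)$. Hence
\be
S\le[U(2T_i)-U(T)]/T .
\label{quench}
\ee
Here $U(T)$ may be replaced by any lower bound on $\cV$, so nothing needs to
be known about the glass. Equations~(\ref{m}) and (\ref{quench}) fix in
advance a number of runs that suffices for every age and every barrier height.
The same runs give $C(t,t')$, and thus the fixed-$t$ plots of $\chi$ against
$C$ from which fluctuation-dissipation ratios must be read~\cite{berthier}.

The value of $m$ in (\ref{m}) covers the worst case, and Lepski's
rule~\cite{lepski} takes advantage of a smoother response when there is one.
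Repeat the measurement for $m=2,4,\dots,2^I$, the last value exceeding
(\ref{m}). By Hoeffding's inequality, with probability at least $1-\alpha$
each estimate of a given $T\chi(t,t')$ is within
$e_m=2m(K+2)\sqrt{2\ln(2I/\alpha)/n}$ of its mean. Retain the smallest $m$ for
which the intervals $T\hat\chi_{m'}\pm2e_{m'}$, $m'\ge m$, have a common
point. Let $m_*$ be the smallest value from which on the actual bias is below
$e_m$; it exists by (\ref{bias}). All intervals with $m'\ge m_*$ contain
$T\chi$. The retained value is therefore at most $m_*$, and its error is at
most $6e_{m_*}$.

The method has limitations. It has a small, controlled bias, and each
perturbing observable $B$ needs its own modulated runs. After a quench $S$ is
extensive. The worst-case guarantee thus improves on the field-free variance
only once each particle has attempted more than about $N$ moves, up to
logarithms, and later still if the field-free estimator is averaged over
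particles. We have not tested the method numerically. Detailed balance is
essential to the proof, which does not cover Newtonian dynamics. Some
randomness in the clock is needed as well: with strictly periodic attempts,
two states whose energies differ by $T/t$ already have a susceptibility of
order $t$.

In summary, we have expressed the susceptibility of an aging system through
two functions whose bandwidth is set by the initial free energy rather than by
time. This yields an estimator of the full two-time susceptibility whose error
is, to our knowledge, the first to be bounded independently of both the
observation time and the relaxation time. Its dependence on $S$ and $n$ is
optimal up to logarithms, and no general method that only records unperturbed
trajectories can match it.

\end{document}
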